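# On Nested Particle Systems: Rare Events without an Importance Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleming-Viot particle systems and multilevel splitting rely on a good importance function to estimate a probability of order $e^{-n}$ at subexponential cost. This article determines what can be done without one, when one can only restart a simulator from stored states and read a final score. We introduce nested particle systems, in which the selection at each level is guided by the output of the level below. Their cost is at most $\exp(n\int_0^1\kappa+o(n))$, where $\kappa(h)$ is the largest downward jump, at level $h$, of the conditional hazard rate of the score. For every profile $\kappa$, no algorithm has a smaller worst-case exponent. In particular, the cost is subexponential, in any dimension, when the conditional rate functions are convex or uniformly smooth. Under log-concavity, the optimal cost is $e^{\sqrt n}$ up to a logarithmic factor in the exponent.

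**Contents.** 1 Introduction · 2 Main results · 3 Proof · 4 Supplementary material

## 1 Introduction

Let $X=(X_t)_{0\le t\le T}$, with $T\geq 1$, be a Markov chain with kernel $P$, started from a point $x_0$. Time is part of the state, so the state space $F$ is a disjoint union of standard Borel spaces $F_0,\dots,F_T$. Given a score $U=\xi(X_T)\in[0,1]$, we wish to estimate
$$p:=\mathbb P(U=1)>0\qquad\text{and}\qquad\gamma(\varphi):=\mathbb E[\varphi(X_T)\mathbf 1_{U=1}].$$
For a process with killing, one may take for $U$ the fraction of the time horizon during which the process is alive. Then $p$ is the survival probability, and $\gamma/p$ is the law conditioned on survival.

The chain is a black box. One may store a state $x$, draw from $P(x,\cdot)$ at unit cost, and read the score of a final state. Nothing else is known about the states.

Fleming-Viot particle systems work under these rules. Cérou, Guyader and Rousset [4] proved a central limit theorem for their synchronized version. They showed that the relative asymptotic variance lies between about $-\log p$ and $2/p$. The lower value is attained when all the particles alive at a branching time have the same chance of final survival. Away from this situation, exponentially many particles may be needed, even for a sequence of coin tosses (Section 4.2). The usual remedy is to select according to an approximation of the committor $x\mapsto\mathbb P_x(U=1)$, but its value at $x_0$ is the unknown $p$ itself.

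We will estimate the committor by other particle systems, which solve a slightly easier problem. The following system is the building block.

**Definition 1.1 (Guided Particle System).** A *guide* is a randomized procedure that returns a number $V(y)>0$ for each state $y$. Given $x\in F_{t_0}$ and $N\ge1$, the system obeys the following rules.

- *Initialization:* $X^i_{t_0}=x$ and $W^i_{t_0}=1/N$ for $1\le i\le N$.
- *Evaluation:* at time $t$, independent calls to the guide give $V^i_t=V(X^i_t)$. Set $S_t=\sum_iW^i_tV^i_t$.
- *Branching:* if $t<T$, each particle $i$ of the next generation independently picks a parent $l$ with probability $W^l_tV^l_t/S_t$. It receives the weight $W^i_{t+1}=S_t/(NV^l_t)$.
- *Evolution:* its state $X^i_{t+1}$ is drawn from $P(X^l_t,\cdot)$.

The output is the measure $\hat\mu=\sum_iW^i_T\delta_{X^i_T}$.

For a stiffness $a>0$ and a level $s\in\mathbb R$, define the soft target and its committor by
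$$w_s:=\exp\left(-\tfrac a2(s-\xi)_+^2\right),\qquad Z_x(s):=\mathbb E_x[w_s(X_T)].$$
Note that $Z_x(0)=1$.

**Definition 1.2 (Nested Particle System).** Fix $a>0$, a depth $k\ge1$, levels $s_j=j\Delta$, and population sizes $N_1,\dots,N_{k+1}$.

- *Bottom level:* $V_0\equiv1$.
- *Level $1\le j\le k$:* a call to $V_j(x)$ runs a new system from $x$, with $N_j$ particles and guide $V_{j-1}$, and returns $\hat\mu(w_{s_j})$.
- *Top level:* a system is run from $x_0$ with $N_{k+1}$ particles and guide $V_k$. The estimators are $\hat\gamma(\varphi):=\hat\mu(\varphi\mathbf 1_{\xi=1})$ and $\hat p:=\hat\gamma(1)$.

The cost $c_j$ of level $j$ satisfies $c_j\le TN_j(1+c_{j-1})$, with $c_0=0$. Hence the total cost is at most
$$\prod_{j=1}^{k+1}2TN_j.\tag{1.1}$$

The aim of this paper is to show that this construction has the optimal cost exponent. Theorem 2.1 bounds the exponent by a quantity that depends on the concave kinks of the conditional rate functions, and not on the rarity of the event. Theorem 2.2 gives the matching lower bound. Corollary 2.3 deduces subexponential cost without an importance function, and Theorem 2.4 quantifies it in the log-concave case.

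Earlier efficiency results for splitting start from information on the committor. Glasserman, Heidelberger, Shahabuddin and Zajic [9] gave necessary conditions on the levels. Dean and Dupuis [7] related efficient importance functions to subsolutions of a variational problem. Cérou, Martel and Rousset [5] computed the exponential loss of Adaptive Multilevel Splitting in the small noise limit. Recent finite-sample guarantees [10, 17] assume that an approximate committor is given, and learning methods such as [11] fit one within a chosen class of functions of the state. We know of no earlier general bound of the present kind that dispenses with such information.

Several ingredients are known. Definition 1.1 is an auxiliary particle filter [15] with random weights [8]. Inner simulations appear in lookahead strategies [13], in nested Sequential Monte Carlo [14] and, recursively, in nested Monte Carlo search [2]. Sinclair and Jerrum [12] showed that rough estimates for subproblems can be boosted into accurate ones. Quadratic weights are a standard device for non-convex rate functions [6], and the martingale method for particle systems follows [3, 4].

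Section 2 states the assumptions and the results, and Section 3 proves them. Section 4 contains a maximal inequality and three examples.

## 2 Main results

### 2.1 Assumptions

Our hypotheses concern the conditional survival functions
$$Q_x(h):=\mathbb P_x(U\ge h),\qquad x\in F,\ h\in\mathbb R.$$
The first one says that the rare event is not decided in a single step. It involves constants $\Lambda\ge1$, $r\in[0,1]$ and $\zeta\ge0$, and a measurable set $\mathcal R\subset F$ of *regular* states.

**Assumption A.** With probability at least $1-\zeta$, the chain stays in $\mathcal R$ and
$$Q_{X_{t+1}}(h+r)\le\Lambda\,Q_{X_t}(h)\qquad\text{for all }t<T\text{ and }h\in\mathbb R.\tag{2.1}$$

Any simulator that tosses one fair coin per step satisfies this with $\Lambda=2$, $r=\zeta=0$ and $\mathcal R=F$.

For the asymptotic results, the whole model depends on an integer $n\to\infty$, which is omitted from the notation. The dimension of the state space may grow with $n$.

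**Assumption B.**

(i) For some finite $L>\limsup_n-\frac1n\log p$, Assumption A holds with $\log(T\Lambda)=o(n)$, $r=o(1)$ and $\zeta=e^{-nL}$.

(ii) The rate function is left-continuous at the target, that is,
$$\lim_{h\uparrow1}\limsup_{n\to\infty}\frac1n\log\frac{Q_{x_0}(h)}p=0.$$

Define the conditional rate function and the mean hazard rate by
$$I_x(h):=-\frac1n\log Q_x(h),\qquad\lambda_x(u,\Delta):=\frac{I_x(u+\Delta)-I_x(u)}\Delta.$$
The *hazard drop* at level $h$ is $\kappa(h):=\lim_{\rho\downarrow0}\kappa_\rho(h)$, where
$$\kappa_\rho(h):=\limsup_{\Delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{x,u,v}\big(\lambda_x(u,\Delta)-\lambda_x(v,\Delta)\big)_+ .\tag{2.2}$$
The supremum runs over $x\in\mathcal R$ and over $u,v$ such that
$$u+\Delta\le v,\qquad[u,v+\Delta]\subset[h-\rho,h+\rho],\qquad I_x(v+\Delta)\le L,$$
with $\sup\emptyset=0$. Since $\kappa_{\rho'}(h')\le\kappa_\rho(h)$ whenever $|h-h'|+\rho'\le\rho$, the function $\kappa$ is upper semicontinuous.

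**Assumption C.** $\kappa(h)<\infty$ for every $h\in[0,1]$.

Thus $\kappa(h)$ is the size of the largest concave kink at $h$ among the limiting rate functions. In a small noise model, such a kink typically marks a level where the most likely path switches from one channel to another.

Our last hypothesis is non-asymptotic and is only used in Theorem 2.4. It involves a further constant $\lambda\ge1$.

**Assumption D.**

(i) For each $x\in\mathcal R$, there is a log-concave function $q:\mathbb R\to[0,\infty)$ such that $q(h+r)/\Lambda\le Q_x(h)\le q(h)$ for all $h$.

(ii) $Q_{x_0}(h)\le\Lambda\,p\,e^{\lambda(1-h)}$ for all $h\in[0,1]$.

This holds in particular when, from every state, the score has an increasing failure rate, and this rate is at most $\lambda$ from $x_0$.

### 2.2 Main results

**Theorem 2.1.** *Let Assumptions B and C hold, and let*
$$c>\int_0^1\kappa(h)\,dh.$$

*(i) Let $\varepsilon=e^{-o(n)}\in(0,1]$. For all large $n$, there is a nested particle system of cost at most $e^{cn}$ such that, for every measurable $\varphi$ with values in $[0,1]$,*
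$$\mathbb E[\hat\gamma(\varphi)]=\gamma(\varphi)\qquad\text{and}\qquad\mathbb E|\hat\gamma(\varphi)-\gamma(\varphi)|\le\varepsilon p.$$

*(ii) There is a single algorithm, whose only inputs are the black box, $T$ and a budget, such that with budget $e^{cn}$ its output $p^\star$ satisfies $p^\star/p\to1$ in probability.*

The exponent cannot be improved for any profile, even with much better access to the model. Call *query* the operation that submits an arbitrary state $x$ and receives the whole law $P(x,\cdot)$. Queries allow importance sampling as well as splitting.

**Theorem 2.2.** *Let $\kappa_0:[0,1]\to[0,\infty)$ be upper semicontinuous, let $\theta\ge0$, and let $c<\int_0^1\kappa_0(h)\,dh$. Consider any randomized algorithm making at most $e^{cn}$ queries. There is a sequence of models satisfying Assumptions B and C, with $\kappa\le\kappa_0$ and $p\le e^{-\theta n}$, on which, for all large $n$, its output lies outside $[p/2,2p]$ with probability at least $1/3$.*

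The minimax cost exponent over the models with $\kappa\le\kappa_0$ is therefore exactly $\int_0^1\kappa_0$. The case of a zero exponent is the most useful one.

**Corollary 2.3.** *Let Assumption B hold. Suppose that, uniformly in $x\in\mathcal R$, the function $I_x$ is within $o(1)$, on $\{I_x\le L\}$, of the sum of a convex function and a function from a fixed family with uniformly equicontinuous derivatives. Then the conclusions of Theorem 2.1 hold for every $c>0$.*

Indeed, $\kappa_\rho$ is then at most the common modulus of continuity of the derivatives at $2\rho$, so $\kappa=0$. More generally, bounded kinks cost nothing if they are confined to a closed set of levels of measure zero.

**Theorem 2.4 (Square root law).** *Set $B:=\log(2T\Lambda)+\lambda r$.*

*(i) Let $\varepsilon\in(0,1]$, and let Assumptions A and D hold with $\zeta\le\varepsilon e^{-30\lambda}/\Lambda$. There is a nested particle system, whose parameters depend only on $(T,\Lambda,r,\lambda,\varepsilon)$, that is unbiased, satisfies $\mathbb E|\hat\gamma(\varphi)-\gamma(\varphi)|\le\varepsilon p$ for $0\le\varphi\le1$, and has cost at most*
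$$\varepsilon^{-4}\exp\big(c_0(\sqrt{\lambda B}+B)\big),$$
*where $c_0$ is an absolute constant.*

*(ii) Let $\lambda\ge9$. Suppose that an algorithm returns a value in $[p/2,2p]$ with probability at least $2/3$ on every model satisfying Assumptions A and D with $\Lambda=e$, $r=\zeta=0$ and $T\le2\lambda$. Then it needs more than $e^{\sqrt\lambda}/30$ queries in the worst case.*

When $\lambda$ and $\log(1/p)$ are of order $n$ and $B=O(\log n)$, the cost in (i) is $\exp(O(\sqrt{n\log n}))$. Section 4 shows that this covers Gaussian processes killed on leaving a convex set, in polynomial dimension. It also obtains the cost $e^{o(n)}$ for spatial averages in finite-range lattice systems, with no condition on the strength of the interaction.

These results have three limitations. Optimality is in the worst-case sense, so a particular model with $\int\kappa>0$ may be easier. A factor $\sqrt{\log\lambda}$ separates the two exponents in Theorem 2.4. Finally, each level costs a large polynomial factor, and we make no claim about performance for moderate $n$.

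## 3 Proof

### 3.1 Overview

Let $f\ge0$ be a bounded function on $F_T$ with $\mathbb E_x[f(X_T)]>0$. We write $\mathbb P_x^f$ for the law of the chain started at $x$, reweighted by $f(X_T)/\mathbb E_x[f(X_T)]$.

We first show that a guide need only be unbiased and rarely too small along the paths that matter. The noise of the guide does not accumulate, because the weights in Definition 1.1 cancel it at each step. Each level can therefore restore full accuracy, and an induction is possible.

Up to subexponential factors, the price of level $j$ is then
$$e^{a\Delta^2}\,\frac{Z_x(s_j-\Delta)\,Z_x(s_j+\Delta)}{Z_x(s_j)^2}.$$
This involves a *second* difference of $\log Z_x$. The first differences, which add up to about $\log p$, have cancelled. As $\Delta\to0$, only the concave kinks contribute to the sum of the second differences.

We will use three elementary facts. If $\Theta\geq0$ has the Rayleigh law $\mathbb P(\Theta\ge v)=e^{-av_+^2/2}$, then
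$$Z_x(s)=\mathbb E[Q_x(s-\Theta)].\tag{3.1}$$
The function $v\mapsto v_+^2/2$ has first derivative $v_+$, which is $1$-Lipschitz. Since $\xi\geq 0$ and $r\le 1$, this gives
$$w_s\le e^{4ar}w_{s+r}\quad(s\le3),\qquad w_s^2\le e^{a\Delta^2}w_{s-\Delta}w_{s+\Delta}.\tag{3.2}$$
By (3.1) and (3.2), every step that satisfies (2.1) also satisfies
$$Z_{X_{t+1}}(s)\le\Lambda'Z_{X_t}(s)\quad(s\le3),\qquad\text{where }\Lambda':=\Lambda e^{4ar}.\tag{3.3}$$

### 3.2 Martingale decomposition

Let $w>0$ and $f\ge0$ be bounded functions on $F_T$, and set $g(y):=\mathbb E_y[w(X_T)]$ and $z(y):=\mathbb E_y[f(X_T)]$. Fix $x\in F_{t_0}$. We consider a guide such that $\mathbb E[V(y)]=g(y)$ for all $y$, and $V=w$ on $F_T$.

**Proposition 3.1.** *The guided system started at $x$ is unbiased: $\mathbb E[\hat\mu(\psi)]=\mathbb E_x[\psi(X_T)]$ for all $\psi\ge0$.*

*Suppose moreover that $z(x)>0$, and that there are a set $G\subset F$ and numbers $\alpha,\delta\geq 0$ and $K\ge1$ with the following properties.*

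- *For all $y\in G$, $\mathbb P(V(y)<g(y)/2)\le\delta$.*
- *With $\mathbb P^f_x$-probability at least $1-\alpha$, for all $t_0\le t<T$, one has $X_t\in G$ and*
$$\frac{z(X_{t+1})}{z(x)}\le K\,\frac{g(X_t)}{g(x)}.\tag{3.4}$$

*Then, for $0\le\varphi\le1$,*
$$\mathbb E\big|\hat\mu(\varphi f)-\mathbb E_x[(\varphi f)(X_T)]\big|\le\Big(2\alpha+2T\delta+2T\sqrt{2K/N}\Big)z(x).\tag{3.5}$$
*If in addition $\alpha+T\delta\le1/4$, then*
$$\mathbb P\big(\hat\mu(f)<z(x)/2\big)\le8T\sqrt{2K/N}.\tag{3.6}$$

*Proof.* Enlarge the chain to $Y_t=(X_t,V_t,A_t)$. Here $V_t$ is a fresh call to the guide at $X_t$. The flag $A_t$ equals $1$ if $V_s\ge g(X_s)/2$ for all $t_0\le s\le t$ and all the steps made so far satisfy (3.4). Otherwise $A_t=0$. The process $Y$ is Markov, and each particle carries such a triple, computed along its ancestral line.

Let $\mathcal F_t$ be generated by the system up to and including the evaluation at time $t$. The branching rule gives, for any $\psi\ge0$,
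$$\mathbb E\Big[\sum_iW^i_{t+1}\psi(Y^i_{t+1})\,\Big|\,\mathcal F_t\Big]=\sum_lW^l_t\,\mathbb E[\psi(Y_{t+1})\mid Y_t=Y^l_t].\tag{3.7}$$
By induction, $\mathbb E\sum_iW_t^i\psi(Y_t^i)=\mathbb E_x[\psi(Y_t)]$. This proves unbiasedness. It also gives $\mathbb E[S_t]=\mathbb E_x[g(X_t)]=g(x)$.

Now set
$$\psi^\star(Y_t):=\mathbb E[A_T(\varphi f)(X_T)\mid Y_t]\le A_t\,z(X_t),\qquad\Gamma_t:=\sum_iW^i_t\psi^\star(Y^i_t).$$
Let $\mathcal F_{t_0-1}$ be trivial, and put $\Gamma_{t_0-1}:=\mathbb E_x[A_T(\varphi f)(X_T)]$ and $S_{t_0-1}:=g(x)$. By (3.7), $\Gamma$ is a nonnegative martingale with mean at most $z(x)$.

Given $\mathcal F_{t-1}$, the variable $\Gamma_t$ is a sum of $N$ i.i.d. nonnegative terms. Each of them is at most
$$b_t:=\frac{2K\,z(x)\,S_{t-1}}{N\,g(x)}.$$
For $t=t_0$, this holds because $K\ge1$. For $t>t_0$, a nonzero term has flag $1$, so its parent $l$ satisfies $V^l_{t-1}\ge g(X^l_{t-1})/2$ and its last step satisfies (3.4).

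The conditional variance of $\Gamma_t$ is thus at most $b_t\Gamma_{t-1}$. By the Cauchy-Schwarz inequality,
$$\mathbb E|\Gamma_t-\Gamma_{t-1}|\le\mathbb E\sqrt{b_t\Gamma_{t-1}}\le\sqrt{\mathbb E[b_t]\,\mathbb E[\Gamma_{t-1}]}\le z(x)\sqrt{2K/N}.$$
There are at most $T+1\le2T$ increments, so
$$\mathbb E|\Gamma_T-\Gamma_{t_0-1}|\le2T\,z(x)\sqrt{2K/N}.\tag{3.8}$$

It remains to restore the discarded particles. We have $\hat\mu(\varphi f)\ge\Gamma_T$, and
$$\mathbb E[\hat\mu(\varphi f)-\Gamma_T]=\mathbb E_x[(\varphi f)(X_T)]-\Gamma_{t_0-1}\le\mathbb E_x[(1-A_T)f(X_T)]\le(\alpha+T\delta)z(x).$$
For the last inequality, condition on a path that stays in $G$ before time $T$ and satisfies (3.4). Each of its at most $T$ calls before time $T$ fails with probability at most $\delta$, and the call at time $T$ cannot fail.

Together with (3.8), this proves (3.5). If $\varphi=1$ and $\alpha+T\delta\le1/4$, then $\Gamma_{t_0-1}\ge3z(x)/4$, and (3.6) follows from (3.8) and Markov's inequality. ∎

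### 3.3 $\mathbb L^1$-estimate for the nested system

Fix $\varepsilon\in(0,1]$ and suppose that $1\le s_k\le3$. Set
$$w_*:=e^{-a(s_k-1)^2/2},\qquad z_*:=24^{-(k+2)}\,\varepsilon\,p\,w_*.$$
Define, for $1\le j\le k$,
$$\chi_j:=e^{a\Delta^2}\sup\left\{\frac{Z_x(s_j-\Delta)Z_x(s_j+\Delta)}{Z_x(s_j)^2}:\ x\in\mathcal R,\ Z_x(s_j)\ge z_*\right\},\qquad\chi_{k+1}:=\frac{Z_{x_0}(s_k)}{p\,w_*}.$$
Finally, let $\varepsilon_j=1$ for $j<k$, and $\varepsilon_k=\varepsilon_{k+1}=\varepsilon$.

**Proposition 3.2.** *The nested system is unbiased for any choice of parameters. If Assumption A holds with $\zeta\le z_*$, and if*
$$N_j\ge10^6\,T^4\Lambda'\chi_j\,\varepsilon_j^{-2}\qquad(1\le j\le k+1),\tag{3.9}$$
*then $\mathbb E|\hat\gamma(\varphi)-\gamma(\varphi)|\le\varepsilon p$ for $0\le\varphi\le1$.*

*Proof.* By Proposition 3.1 and induction, $\mathbb E[V_j(y)]=Z_y(s_j)$ for all $y$, and $\hat\gamma$ is unbiased. Moreover $V_j=w_{s_j}$ on $F_T$.

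Let $\mathcal E$ be the event that the path, from its starting point on, visits a non-regular state or makes a step violating (2.1). Set
$$\beta(y):=z_*+\mathbb P_y(\mathcal E).$$
Then $\beta(X_t)$ is a supermartingale, and $\beta(x_0)\le2z_*$. Let $G_0:=F$ and, for $j\geq 1$,
$$G_j:=\{y:\beta(y)\le24^{-j}Z_y(s_j)\}.$$
For $j\ge1$, a state $y\in G_j$ is regular, because $\mathbb P_y(\mathcal E)<1$. It also satisfies $Z_y(s_j)\ge z_*$.

We prove by induction on $0\le j\le k$ that
$$\mathbb P\big(V_j(x)<Z_x(s_j)/2\big)\le\frac{\varepsilon_j}{16T}\qquad\text{for all }x\in G_j.\tag{3.10}$$
The case $j=0$ is trivial. Let $j\ge1$ and $x\in G_j$. We apply Proposition 3.1 with $w=w_{s_{j-1}}$, $f=w_{s_j}$ and $G=G_{j-1}$. Note that $z\le g$. Three events must be excluded, and each has $\mathbb P^f_x$-probability at most $1/24$.

(a) *The event $\mathcal E$.* Since $f\le1$, its probability is at most $\beta(x)/z(x)\le1/24$.

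(b) *The path visits the complement of $G_{j-1}$.* This implies $\beta(X_t)>24^{1-j}z(X_t)$ for some $t$. By Lemma 4.1, the probability is at most $24^{j-1}\beta(x)/z(x)\le1/24$.

(c) *For some $t$, $z(X_t)/z(x)>24\chi_j\,g(X_t)/g(x)$.* Let $z_2(y):=\mathbb E_y[(f^2/w)(X_T)]$. The Cauchy-Schwarz inequality gives $z^2\le g\,z_2$. With (3.2), this yields
$$1\le\frac{g(x)z_2(x)}{z(x)^2}\le\chi_j.$$
On the event in question, we therefore have
$$z_2(X_t)\ge\frac{z(X_t)^2}{g(X_t)}>24\,\frac{z_2(x)}{z(x)}\,z(X_t).$$
Lemma 4.1, applied to the martingale $z_2(X_t)$, bounds its probability by $1/24$.

Outside these events, (3.3) shows that (3.4) holds with $K=24\chi_j\Lambda'$. We may take $\alpha=1/8$ and, by the induction hypothesis, $\delta=1/(16T)$. By (3.6) and (3.9), the probability in (3.10) is at most
$$\frac{8\sqrt{48}\,\varepsilon_j}{10^3\,T}\le\frac{\varepsilon_j}{16T}.$$
This completes the induction.

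At the top level, take $x=x_0$, $w=w_{s_k}$, $f=\mathbf 1_{\xi=1}$ and $G=G_k$. Now $z(x_0)=p$ and $w_*z\le g$. Outside $\mathcal E$, this inequality and (3.3) give (3.4) with $K=\chi_{k+1}\Lambda'\geq 1$.

The event $\mathcal E$ has $\mathbb P^f_{x_0}$-probability at most $\zeta/p\le\varepsilon/24^2$. A visit to the complement of $G_k$ implies $\beta(X_t)>24^{-k}w_*z(X_t)$. By Lemma 4.1, this has probability at most $2\varepsilon/24^2$. So (3.5) applies with $\alpha=\varepsilon/8$ and $\delta=\varepsilon/(16T)$, and the error is at most
$$\Big(\frac\varepsilon4+\frac\varepsilon8+\frac{2\sqrt2\,\varepsilon}{10^3}\Big)p\le\varepsilon p.\qquad∎$$

### 3.4 Second differences and hazard drops

We now work under Assumption B, with $a=mn$ for a fixed integer $m$. Introduce the Moreau envelope
$$J_x(s):=\min_{u\in\mathbb R}\Big\{I_x(u)+\frac m2(s-u)^2\Big\}.$$
The minimum is attained because $I_x$ is nonnegative, nondecreasing and left-continuous, hence lower semicontinuous.

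**Lemma 3.3.** *For all $x$ and all $s\in[0,2]$,*
$$e^{-nJ_x(s)}\le Z_x(s)\le(1+2mn)\,e^{-nJ_x(s)}.$$

*Proof.* Since $I_x$ is nondecreasing, the minimum may be restricted to $u\le s$. Hence
$$y:=e^{-nJ_x(s)}=\sup_{0<v\le1}v\,\mathbb P_x(w_s(X_T)\ge v).$$
Markov's inequality gives $y\le Z_x(s)$. Conversely,
$$Z_x(s)\le\int_0^1\min(1,y/v)\,dv=y\,(1+nJ_x(s)).$$
The choice $u=0$ shows that $J_x(s)\le2m$. ∎

**Lemma 3.4.** *Let $0\le L_0<L$, $\rho>0$ and $m\ge2L/\rho^2$. Let $0<\Delta\le\rho$ satisfy $\sqrt{L_0}+\Delta\sqrt{m/2}\le\sqrt L$. If $J_x(s)\le L_0$, then*
$$2J_x(s)-J_x(s-\Delta)-J_x(s+\Delta)\le m\Delta^2+\Delta\sup_{u,v}\big(\lambda_x(u,\Delta)-\lambda_x(v,\Delta)\big)_+,$$
*where the supremum is over $u+\Delta\le v$ with $[u,v+\Delta]\subset[s-2\rho,s+2\rho]$ and $I_x(v+\Delta)\le L$.*

*Proof.* Using a minimizer for $s$ as a competitor for $s\pm\Delta$ gives
$$J_x(s\pm\Delta)\le\Big(\sqrt{J_x(s)}+\Delta\sqrt{m/2}\Big)^2\le L.$$
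Let $u_\pm$ be minimizers for $s\pm\Delta$. Then $I_x(u_\pm)\le L$ and $|u_\pm-(s\pm\Delta)|\le\sqrt{2L/m}\le\rho$. Denote by $D$ the quantity to be bounded.

If $u_+-u_-<2\Delta$, use $u_-$ and $u_+$ as competitors for $J_x(s)$. The terms in $I_x$ cancel, and
$$D\le m\Delta(u_+-u_--\Delta)\le m\Delta^2.$$

If $u_+-u_-\ge2\Delta$, use $u_-+\Delta$ and $u_+-\Delta$ instead. Now the quadratic terms cancel, and
$$D\le\big[I_x(u_-+\Delta)-I_x(u_-)\big]-\big[I_x(u_+)-I_x(u_+-\Delta)\big].$$
This equals $\Delta(\lambda_x(u,\Delta)-\lambda_x(v,\Delta))$ for the admissible pair $u=u_-$, $v=u_+-\Delta$. ∎

### 3.5 Proof of the upper bounds

**Proof of Theorem 2.1 (i).** Choose $L_0$ with $\limsup_n-\frac1n\log p<L_0<L$. Fix, in this order:

- a number $\rho>0$ such that $1/\rho$ is an integer;
- an integer $m\ge2L/\rho^2$;
- a large multiple $k$ of $1/\rho$.

Take $a=mn$ and $\Delta=1/k$, so that $s_k=w_*=1$.

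For large $n$, we have $z_*\ge(1+2mn)e^{-nL_0}\ge\zeta$. Thus Proposition 3.2 applies. By Lemma 3.3, every state in the supremum defining $\chi_j$ satisfies $J_x(s_j)\le L_0$.

Suppose that $(i-1)\rho<s_j\le i\rho$. Then $[s_j-2\rho,s_j+2\rho]\subset[i\rho-3\rho,i\rho+3\rho]$. There are finitely many indices $i$. So, for $k$ large enough, Lemmas 3.3 and 3.4 and definition (2.2) give
$$\limsup_n\frac1n\log\chi_j\le2m\Delta^2+\Delta\big(\kappa_{3\rho}(i\rho)+\rho\big)\qquad(1\le j\le k).$$
For the top level, $Z_{x_0}(1)\le Q_{x_0}(1-\rho)+e^{-mn\rho^2/2}$, and the last term is at most $p$ for large $n$. Hence
$$\limsup_n\frac1n\log\chi_{k+1}\le\omega(\rho):=\limsup_n\frac1n\log\frac{Q_{x_0}(1-\rho)}p.$$

Let $N_j$ be the smallest power of two satisfying (3.9). The factors $T$, $\Lambda'$ and $1/\varepsilon$ are $e^{o(n)}$, and $k$ is fixed. Therefore
$$\limsup_n\frac1n\log\prod_{j=1}^{k+1}2TN_j\le\rho\sum_{i=1}^{1/\rho}\kappa_{3\rho}(i\rho)+\rho+\omega(\rho)+\frac{2m}k.\tag{3.11}$$

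The first term on the right is the integral over $(0,1]$ of the step function $h\mapsto\kappa_{3\rho}(\rho\lceil h/\rho\rceil)$, which is at most $\kappa_{4\rho}(h)$. By Assumption C and the compactness of $[0,1]$, the functions $\kappa_{4\rho}$ are uniformly bounded on $[0,1]$ for small $\rho$. They decrease to $\kappa$ as $\rho\downarrow0$. By the reverse Fatou lemma, the upper limit of this term is at most $\int_0^1\kappa$.

Also $\omega(\rho)\to0$ by Assumption B (ii). Taking $\rho$ small and then $k$ large makes (3.11) smaller than $c$. ∎

**Proof of Theorem 2.1 (ii).** Given a budget $C$, put $\ell=\lceil\log C\rceil$. Consider all the parameter sets such that

- $k\le\log\ell$ and $\Delta=1/k$;
- $a\in\{1,\dots,\ell^2\}$;
- the $N_j$ are powers of two, and (1.1) is at most $Ce^{-\sqrt\ell}$.

There are $\exp(O(\log^2\ell))$ of them. For each set, run the nested system $\ell^2$ times independently and keep the smallest value of $\hat p$. Let $p^\star$ be the largest of these minima. For large $C$, the total cost is at most $C$.

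Each run is nonnegative and unbiased. By Markov's inequality, a given minimum exceeds $(1+1/\ell)p$ with probability at most $(1+1/\ell)^{-\ell^2}\le2^{-\ell}$. A union bound gives $\mathbb P(p^\star>(1+1/\ell)p)\to0$.

Now let $C=e^{cn}$. Apply the construction of part (i) with $\varepsilon=n^{-4}$ and an exponent $c'\in(\int_0^1\kappa,c)$. For large $n$, its parameters belong to our family. The probability that one of its $\ell^2$ runs falls below $(1-1/\ell)p$ is at most $\ell^3\varepsilon$, which tends to $0$. ∎

**Proof of Theorem 2.4 (i).** Take
$$a=\lambda,\qquad k=\big\lceil3\sqrt{\lambda/B}\,\big\rceil,\qquad\Delta=3/k.$$
Then $s_k=3$, $w_*=e^{-2\lambda}$ and $a\Delta^2\le B$. Since $B\ge\log2$, we have $k\le5\lambda$. Assumption D (ii) at $h=0$ gives $p\ge e^{-\lambda}/\Lambda$. Hence
$$z_*\ge\varepsilon\,24^{-7\lambda}e^{-3\lambda}/\Lambda\ge\zeta.$$

Let $x\in\mathcal R$ and set $\tilde Z(s):=\mathbb E[q(s-\Theta)]$. The Rayleigh density is log-concave, and a convolution of log-concave functions is log-concave [16]. So $\tilde Z$ is log-concave.

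By (3.1) and Assumption D (i), $Z_x\le\tilde Z$. With (3.2), we also get $\tilde Z(s)\le\Lambda Z_x(s-r)\le\Lambda'Z_x(s)$ for $s\le3$. Thus
$$Z_x(s_j-\Delta)Z_x(s_j+\Delta)\le\tilde Z(s_j)^2\le\Lambda'^2Z_x(s_j)^2,$$
and $\chi_j\le e^B\Lambda'^2$ for $j\le k$.

For the top level, $w_3/w_*\le e^{-2\lambda(1-\xi)}$. Assumption D (ii) extends to $h<0$, because $Q_{x_0}=1$ there. Therefore
$$\chi_{k+1}\le\frac1p\int_{-\infty}^12\lambda e^{-2\lambda(1-h)}Q_{x_0}(h)\,dh\le2\Lambda.$$

So (3.9) can be met with $2TN_j\le e^{O(B)}\varepsilon_j^{-2}$. Since $(k+1)B\le3\sqrt{\lambda B}+2B$, the claim follows from (1.1) and Proposition 3.2. ∎

### 3.6 Proof of the lower bounds

Both bounds use a hidden word, as in the classical lower bound for unstructured search. Let $\theta_1,\theta_2\ge0$ be bounded measurable functions on $[0,1]$. Set $D:=\int_0^1\theta_2$, assume that $D\ge3$, and let $d:=\lfloor\log_2(e^D/5)\rfloor$.

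For a word $\sigma\in\{0,1\}^d$, the model $\mathcal M_\sigma$ has two phases.

1. It tosses $d$ fair coins, one per step.
2. It simulates a lifetime $\tau$ on $[0,1]$, in $\lceil\sup(\theta_1+\theta_2)\rceil$ steps of equal length. The hazard rate is $\theta_1$ if the coins spell $\sigma$, and $\theta_1+\theta_2$ otherwise.

The state records the coins and, once it has occurred, the killing time. The score is $U=\min(\tau,1)$. The model $\mathcal M_\emptyset$ is the same, with no special word.

**Lemma 3.5.** *An algorithm making at most $e^D/30$ queries returns a value outside $[p/2,2p]$ with probability larger than $1/3$ on at least one of these models.*

*Proof.* The probabilities of the rare event satisfy
$$p_\sigma\ge2^{-d}e^{-\int\theta_1}\ge5\,e^{-D-\int\theta_1}=5\,p_\emptyset.$$
So no answer is acceptable for both $\mathcal M_\sigma$ and $\mathcal M_\emptyset$.

The two kernels differ only at states containing the complete word $\sigma$. Run the algorithm on $\mathcal M_\emptyset$. By averaging, some word $\sigma$ is queried with probability at most $2^{-d}e^D/30<1/3$. With the same internal randomness, the runs on $\mathcal M_\emptyset$ and $\mathcal M_\sigma$ coincide unless $\sigma$ is queried. The two success probabilities thus add up to less than $4/3$. ∎

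All these models satisfy Assumption A with $\Lambda=e$, $r=\zeta=0$ and $\mathcal R=F$. Indeed, each coin outcome and each survival step has probability at least $1/e$, which gives (2.1) for such steps. If a step from $x$ kills the process at time $\tau$, the new survival function is $\mathbf 1_{h\le\tau}$, while $Q_x(\tau)\ge1/e$.

For a killed state, $Q_x$ is the indicator of a half-line. Now let $x$ be alive at time $t\in[0,1]$, with $t=0$ during the tosses. Let $\pi$ be the conditional probability that the word is special. Then, for $h\le1$,
$$Q_x(h)=\exp\Big(-\int_t^{h\vee t}\theta_1\Big)\left(\pi+(1-\pi)\exp\Big(-\int_t^{h\vee t}\theta_2\Big)\right).\tag{3.12}$$

**Proof of Theorem 2.2.** We may assume $c\geq0$, since an algorithm making no query cannot distinguish two different constant hazard rates. Take $\theta_1=n\theta$ and $\theta_2=n\kappa_0$. These are bounded, because $\kappa_0$ is upper semicontinuous on a compact set. All hazard rates are $O(n)$, so Assumption B holds. Also $p\le e^{-\theta n}$.

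The first factor in (3.12) is log-concave. The second has a hazard rate between $0$ and $n\kappa_0$. Hence $\kappa_\rho(h)$ is at most the supremum of $\kappa_0$ on $[h-\rho,h+\rho]\cap[0,1]$. Upper semicontinuity gives $\kappa\le\kappa_0$, whichever model of the family is chosen for each $n$.

Since $D=n\int_0^1\kappa_0$, we have $e^{cn}\le e^D/30$ for large $n$, and Lemma 3.5 concludes. ∎

**Proof of Theorem 2.4 (ii).** Take $\theta_1(h)=\lambda h/4$ and $\theta_2=\sqrt\lambda$, so that $D=\sqrt\lambda$.

On $[t,1]$, the logarithm of the first factor in (3.12) has second derivative $-\lambda/4$. For the second factor, this derivative is $\lambda$ times the variance of a Bernoulli variable, hence at most $\lambda/4$. Since $Q_x$ is nonincreasing, equal to $1$ before $t$ and to $0$ after $1$, it is log-concave on $\mathbb R$.

Finally, $\theta_1+\theta_2\le\lambda$. This gives Assumption D (ii), as well as $T\le d+\lceil\lambda\rceil\le2\lambda$. Lemma 3.5 concludes. ∎

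## 4 Supplementary material

### 4.1 A maximal inequality under the reweighted law

**Lemma 4.1.** *Let $f\ge0$ be bounded and $z(y)=\mathbb E_y[f(X_T)]$, with $z(x)>0$. If $\beta(X_t)$ is a nonnegative $\mathbb P_x$-supermartingale, then for all $b>0$,*
$$\mathbb P^f_x\big(\exists t:\ \beta(X_t)>b\,z(X_t)\big)\le\frac{\beta(x)}{b\,z(x)}.$$

*Proof.* Let $\sigma$ be the first such time. By the Markov property and optional stopping,
$$z(x)\,\mathbb P_x^f(\sigma\le T)=\mathbb E_x[z(X_\sigma)\mathbf 1_{\sigma\le T}]\le\frac1b\,\mathbb E_x[\beta(X_{\sigma\wedge T})]\le\frac{\beta(x)}b.\qquad∎$$

### 4.2 A comparison with Fleming-Viot particle systems

Toss $T=4n$ fair coins, and kill the process at the time $\tau$ of the $n$-th head. Let $U=\min(\tau,T)/T$.

From every state, $\tau$ is either known or a shifted negative binomial variable, so its tail is a log-concave sequence. Log-linear interpolation gives Assumption D (i) with $r=1/T$. Since $\mathbb P(\tau\ge j)\le2\,\mathbb P(\tau\ge j+1)$, Assumption D (ii) holds with $\lambda=T$. Theorem 2.4 gives relative error $1/n$ at cost $\exp(O(\sqrt{n\log n}))$, from the killing times alone.

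Consider instead any conditionally unbiased scheme that starts with $e^{o(n)}$ particles and branches only when particles are killed, as in [3, 4]. No branching occurs before time $n$. With probability tending to one, all the particles then have at least $(1/2-o(1))n$ heads.

Let $\mathcal H(u)=u\log(2u)+(1-u)\log(2-2u)$. On that event, the conditional mean of the estimator is at most $e^{-3n\mathcal H(1/6)+o(n)}$, whereas $p=e^{-4n\mathcal H(1/4)+o(n)}$. Since $3\mathcal H(1/6)-4\mathcal H(1/4)>0.204$, the estimator is smaller than $pe^{-n/5}$ with probability tending to one.

### 4.3 Gaussian models with a convex constraint

Let $\mathcal G$ be a standard Gaussian vector whose dimension is at most polynomial in $n$. Let $H=H(\mathcal G)$ be concave and $n^{-1/2}$-Lipschitz, and let $p=\mathbb P(H\ge0)$. Assume that $\mathbb P(H\ge c_1)\ge e^{-c_2n}$ for some constants $c_1,c_2>0$.

For instance, $H$ may be the smallest signed distance to the boundary of a convex domain along a discretized linear diffusion with noise of order $n^{-1/2}$. Then $p$ is a survival probability.

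The simulator draws each coordinate of $\mathcal G$ as a sum of $n^4$ independent Gaussian increments of variance $n^{-4}$, one per step. The score $U$ is $1+H/b$ clipped to $[0,1]$, where $b\geq1$ is a large constant. Call $x$ regular if $\mathbb E_x[H]\ge2-b$. We check Assumptions A and D with
$$\Lambda=2,\qquad r=2/n,\qquad\lambda=c_2bn/c_1.$$

*Assumption D (i).* Marginals of log-concave functions are log-concave [16], so $t\mapsto\mathbb P_x(H\ge t)$ is log-concave. The Gaussian Poincaré inequality [1] gives $\mathrm{Var}_x(H)\le1/n$. Hence $\mathbb P_x(H\ge-b)\ge1/2$ for regular $x$, and we can take
$$q(h)=2\,\mathbb P_x(1+H/b\ge h)\,\mathbf 1_{h\le1}.$$

*Assumption A.* Gaussian concentration [1] states that $\mathbb E[e^{t(H-\mathbb EH)}]\le e^{t^2/(2n)}$ for all real $t$. Since $p\ge e^{-c_2n}$, this implies $\mathbb E[H]\ge-\sqrt{2c_2}$, so $x_0$ is regular for large $b$. By Doob's inequality, the chain leaves $\mathcal R$ with probability at most
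$$\exp\big(-n(b-2-\sqrt{2c_2})^2/2\big).$$
All increments are at most $1/n$ in absolute value, except with probability $2Te^{-n^2/2}$. Replacing such an increment by a fresh one changes $U$ by at most $2/n$ with probability at least $1/2$. This gives (2.1). For $b$ large enough and all large $n$, we obtain $\zeta\le e^{-30\lambda}/(2n)$.

*Assumption D (ii).* Log-concavity gives $\mathbb P(H\ge-t)\le p\,e^{c_2nt/c_1}$ for $t\ge0$. Taking $t=b(1-h)$ settles the case $h>0$. The case $h=0$ follows from $\mathbb P(H\ge-b)\ge1/2$.

Here $B=O(\log n)$, so relative error $1/n$ costs $\exp(O(\sqrt{n\log n}))$.

### 4.4 Finite-range lattice systems

Consider a discrete torus of fixed dimension with $n$ sites. The simulator draws polynomially many independent variables in a fixed order, each attached to a site. Let $\bar f=\frac1n\sum_vf_v$, where $f_v\in[0,1]$ depends only on the variables within a fixed distance of $v$. This covers spatial averages of local observables in any probabilistic cellular automaton run for a bounded time.

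Let $p=\mathbb P(\bar f\ge h_*)$ for a fixed $h_*>0$, and $U=\min(\bar f/h_*,1)$. Assume that $\mathbb P(\bar f\ge h_*+c_1)\ge e^{-c_2n}$ for some constants $c_1,c_2>0$. Changing one variable changes $U$ by $O(1/n)$. So Assumption A holds with $\zeta=0$, $\mathcal R=F$, and any $r$ larger than this amount.

Fix a state $x$. Cut the torus into boxes with sides of order $\log n$, and discard the terms $f_v$ that depend on more than one box. Up to a uniform $o(1)$, $\bar f$ is then a sum $\Sigma$ of independent bounded terms. Under every exponential tilt, the variance of $\Sigma$ is at most $\eta^2/2$, for some deterministic $\eta=o(1)$.

The Chernoff bound $q_0(h):=\inf_{t\ge0}e^{-th}\mathbb E_x[e^{t\Sigma}]$ is log-concave, and
$$\tfrac12q_0(h+\eta)\le\mathbb P_x(\Sigma\ge h-\eta)\le q_0(h-\eta).$$
For the first inequality, tilt $\Sigma$ to have mean $h$ and apply Chebyshev's inequality. If $h\le\mathbb E_x[\Sigma]$, no tilt is needed. If $h\ge\operatorname{ess\,sup}\Sigma$, the left side is zero.

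Thus there are $r'=o(1)$ and a log-concave $q\le1$ such that $\frac12q(h+r')\le\mathbb P_x(\bar f\ge h)\le q(h)$. After rescaling and truncation at level $1$, this is Assumption D (i).

At $x_0$, we have $q(h_*+c_1)\ge e^{-c_2n}$. Log-concavity then gives, for $h\le h_*$,
$$q(h)\le q(h_*+r')\exp\Big(c_2n\,\frac{h_*+r'-h}{c_1-r'}\Big)\le e^{o(n)}\,p\,e^{2c_2n(h_*-h)/c_1}.$$
So Assumption D holds with $\lambda=O(n)$, $\Lambda=e^{o(n)}$ and $r=o(1)$. Then $B=o(n)$, and Theorem 2.4 gives relative error $1/n$ at cost $e^{o(n)}$.
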